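# Relative suspension and higher delooping: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhang construct a left adjoint to the relative syzygy functor of a support τ-tilting module and characterize higher delooping levels by its unit. We prove their theorem in full from one diagram and one exact sequence, without the Brenner–Butler equivalence or the Auslander–Reiten adjunction. We also give short proofs of the two other theorems in their introduction. The proof of the last one does not use Ringel's theorem on Nakayama algebras, and it reproves his equality of finitistic dimension and delooping level.

## 1. Statements and earlier proofs

Algebras are finite-dimensional over an arbitrary field $K$. Modules are finitely generated right modules unless stated otherwise. Let $T$ be a support τ-tilting $A$-module, and put
$$\mathcal C=\operatorname{Fac}T,\quad \underline{\mathcal C}=\mathcal C/[\operatorname{add}T],\quad B=\operatorname{End}_AT,\quad F=\operatorname{Hom}_A(T,-),\quad G=-\otimes_BT .$$
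The relative syzygy functor is defined because $\operatorname{add}T$ provides enough projectives for $\mathcal C$:

- **(P1)** $F$ is exact on short exact sequences with all terms in $\mathcal C$.
- **(P2)** Each $Y\in\mathcal C$ admits an exact sequence $0\to\Omega_TY\to Q\to Y\to0$ with $Q\in\operatorname{add}T$ and $\Omega_TY\in\mathcal C$.

These facts are standard. By [AIR, Proposition 2.2], $T$ is tilting over $\bar A=A/\operatorname{ann}T$, so $\mathcal C$ consists of the $\bar A$-modules $X$ with $\operatorname{Ext}^1_{\bar A}(T,X)=0$. This gives (P1), and a right $\operatorname{add}T$-approximation $Q\to Y$ gives (P2). We use nothing else about support τ-tilting modules.

As usual, the functor $\Omega_T$ on $\underline{\mathcal C}$ can be computed from any sequences as in (P2), and it acts on morphisms by lifting and restricting. Since $FT=B$, $GB=T$ and $G$ is right exact, $F$ and $G$ induce functors $\underline F$ and $\underline G$ between $\underline{\mathcal C}$ and $\underline{\operatorname{mod}}\,B$.

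For $k\ge1$, the level $k\text{-}\operatorname{dell}_TM$ is the infimum of the $d\ge0$ such that
$$\Omega_T^dM\ \text{ is a retract of }\ \Omega_T^{d+k}N\ \text{ in }\underline{\mathcal C}\ \text{ for some }N\in\mathcal C. \tag{1}$$
Applying $\Omega_T$ shows that (1) for $d$ implies (1) for $d+1$. Thus (1) is equivalent to $k\text{-}\operatorname{dell}_TM\le d$. The case $T=A$ gives the ordinary level $k\text{-}\operatorname{dell}_A$.

The main theorem of Xu and Zhang is the following.

**Theorem 1** ([XZ, Theorem 1]). *The functor $\Omega_T$ on $\underline{\mathcal C}$ has the left adjoint*
$$\Sigma_T=\underline G\,\Sigma_B\,\underline F,\qquad \Sigma_B=\operatorname{Tr}_{B^{\rm op}}\Omega_{B^{\rm op}}\operatorname{Tr}_B .$$
*For any left $\operatorname{add}T$-approximation $a$ of $X\in\mathcal C$, the object $\Sigma_TX$ is represented by $\operatorname{Coker}a$. For $M\in\mathcal C$, $d\ge0$ and $k\ge1$, one has $k\text{-}\operatorname{dell}_TM\le d$ if and only if the iterated unit*
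$$\Omega_T^dM\longrightarrow\Omega_T^{d+k}\Sigma_T^{d+k}\Omega_T^dM$$
*is split monic in $\underline{\mathcal C}$.*

Their other two theorems concern the little and big finitistic dimensions, $\operatorname{findim}$ and $\operatorname{Findim}$, and two further invariants. The delooping level $\operatorname{dell}\Lambda$ is the maximum of $1\text{-}\operatorname{dell}_\Lambda S$ over the simple modules $S$, and $\operatorname{ddell}\Lambda$ is the derived delooping level of [GI]. We call the values of these four invariants on $\Lambda$ and $\Lambda^{\rm op}$ the *eight invariants* of $\Lambda$.

**Theorem 2** ([XZ, Theorem 2 and Corollary 4.10]). *For all $k,d\ge1$ there are an algebra $A$, a classical tilting module $T$ with $\operatorname{pd}T=1$, and $M\in\operatorname{Fac}T$ such that*
$$k\text{-}\operatorname{dell}_BFM=0<d=k\text{-}\operatorname{dell}_TM=(k+1)\text{-}\operatorname{dell}_BFM .$$
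*All simple left and right modules over $A$ and $B$ have infinite projective dimension. The eight invariants of $A$ equal $d+k-1$, and those of $B$ equal $d+k$.*

**Theorem 3** ([XZ, Theorem 3]). *Let $\Lambda=\Lambda_R(c;\boldsymbol\sigma)$ be obtained from a cyclic Nakayama algebra $N(c)$ by adjoining local coefficients $R$ with automorphism twists $\boldsymbol\sigma$, as defined in Section 5. The eight invariants of $\Lambda$ equal $\operatorname{findim}N(c)$, which is finite.*

### Earlier proofs

For $T=A$, the adjunction in Theorem 1 is due to Auslander and Reiten [AR, Corollary 3.4], and the unit criterion to Gélinas [Gé, Theorem 1.10]. The only proof of the full theorem that I know is that of [XZ]. It assumes the Auslander–Reiten adjunction over $B$ and transports it to $\underline{\mathcal C}$. The transport needs:

- the Brenner–Butler equivalence and full faithfulness of $\underline F$;
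- a stable adjunction $\underline G\dashv\underline F$;
- a natural isomorphism $\underline F\Omega_T\cong\Omega_B\underline F$.

Full faithfulness can instead be obtained from a restricted Yoneda lemma, as in [CXZ], but the other inputs remain. The existence of a left adjoint given by cokernels also follows from the general theory of stable categories modulo functorially finite subcategories [BM], [BR, Chapter II.1]. That general statement does not include the formula $\underline G\Sigma_B\underline F$.

Theorem 2 is proved in [XZ] by listing the indecomposable modules and their syzygies for two families of algebras, and then applying a tensor induction theorem for delooping levels.

Theorem 3 is deduced there from Ringel's formula for the finitistic dimension of a Nakayama algebra. Ringel's proof [R, Section 3] uses Madsen's results on even and odd projective dimensions and inductions along the coresolution quiver. Sen [S] gave another proof of $\operatorname{findim}=\operatorname{dell}$ for Nakayama algebras, through syzygy filtered algebras.

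### What is new

The theorems are those of Xu and Zhang. The contribution here is the following simplification of their proofs.

1. **Theorem 1 needs no transport.** The unit is the surjection $X\to\operatorname{Im}a$. Its universal property is a short chase of the classical kind, and the formula for $\Sigma_T$ is read off one exact sequence. None of the three inputs listed above is used. The Auslander–Reiten adjunction comes out as the case $T=A$.
2. **Theorem 2 needs no list of indecomposables and no induction theorem.** We keep the example of [XZ], with the dual numbers as coefficients. One Ext argument computes both nonzero levels.
3. **Theorem 3 needs no theory of Nakayama algebras.** Ringel's formula is replaced by a pigeonhole argument for a monotone function (Lemma 6). The proof allows any residue division ring of $R$, and it bounds the common value by $2n-2$, where $n$ is the number of simple modules.

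## 2. Proof of Theorem 1

Let $X\in\mathcal C$, and let $a:X\to P$ be any left $\operatorname{add}T$-approximation. This means that $P\in\operatorname{add}T$ and every map from $X$ to an object of $\operatorname{add}T$ factors through $a$. One exists: take the map $X\to T^s$ given by a basis of $\operatorname{Hom}_A(X,T)$. Let $q:P\to Z$ be the cokernel of $a$.

**Step 1: the adjunction.** The modules $\operatorname{Im}a$ and $Z$ are quotients of $X$ and $P$, so they lie in $\mathcal C$. Hence we may take $\Omega_TZ=\operatorname{Im}a$. Let $\eta:X\to\Omega_TZ$ be the surjection induced by $a$. We claim that, for every $Y\in\mathcal C$, the homomorphism
$$\underline{\mathcal C}(Z,Y)\longrightarrow\underline{\mathcal C}(X,\Omega_TY),\qquad g\longmapsto\Omega_T(g)\,\eta,$$
is bijective. By the definition of $\Omega_T$, it sends $g$ to $u$ whenever there is a commutative diagram
$$\begin{array}{ccccccccc}
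&&X&\xrightarrow{\ a\ }&P&\xrightarrow{\ q\ }&Z&\to&0\\
&&\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle h}&&\downarrow{\scriptstyle g}\\
0&\to&\Omega_TY&\xrightarrow{\ i\ }&Q&\xrightarrow{\ p\ }&Y&\to&0
\end{array}$$
whose lower row is as in (P2).

*Surjectivity.* Given $u$, the approximation property gives $h$ with $ha=iu$, and $h$ induces $g$.

*Injectivity.* If $u$ factors through $\operatorname{add}T$, then $u=va$ for some $v:P\to\Omega_TY$. So $(h-iv)a=0$, and $h-iv=tq$ for some $t:Z\to Q$. Then $gq=ph=ptq$. Hence $g=pt$ factors through $Q$.

Thus $\eta$ is a universal arrow from $X$ to $\Omega_T$. Equivalently [ML, IV.1, Theorem 2], $\Omega_T$ has a left adjoint $\Sigma$ with $\Sigma X=\operatorname{Coker}a$ and unit $\eta$. For $\varphi:X\to X'$, the diagram with $u=\eta'\varphi$ shows that $\Sigma\varphi$ is induced by any $h:P\to P'$ with $ha=a'\varphi$.

**Step 2: the formula.** Write $W^*=\operatorname{Hom}_A(W,T)$. For $W\in\operatorname{add}T$, the modules $FW$ and $W^*$ are projective and $B$-dual to each other via composition, and evaluation identifies $GFW$ with $W$. These identifications are natural, and it suffices to check them at $W=T$.

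By (P2) and (P1), there is an exact sequence $T_1\to T_0\xrightarrow{\pi}X\to0$, with $T_0,T_1\in\operatorname{add}T$, which $F$ turns into a projective presentation of $FX$. Put $b=a\pi$. The sequence $0\to X^*\to T_0^*\to T_1^*$ is exact and $a^*:P^*\to X^*$ is onto. Therefore
$$P^*\xrightarrow{\ b^*\ }T_0^*\longrightarrow T_1^*\longrightarrow\operatorname{Tr}FX\longrightarrow0$$
is the beginning of a projective resolution. We read off, in turn,
$$\Omega\operatorname{Tr}FX=\operatorname{Coker}b^*,\qquad \Sigma_BFX=\operatorname{Coker}Fb,\qquad G\Sigma_BFX=\operatorname{Coker}b=\operatorname{Coker}a .$$

A morphism $\varphi:X\to X'$ lifts to the presentations and extends to $h:P\to P'$. This gives a map from the complex $T_1\to T_0\to P$ to the corresponding complex for $X'$. By the definitions of $\operatorname{Tr}$ and $\Omega$ on morphisms, this chain map computes the image of $\varphi$ at each stage above. At the last stage it gives the map of cokernels induced by $h$, which is $\Sigma\varphi$. Hence $\underline G\Sigma_B\underline F\cong\Sigma$ as functors. (For $T=A$, this step is the usual cokernel description of $\operatorname{Tr}\Omega\operatorname{Tr}$; compare [Gé, Section 1].)

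**Step 3: the unit criterion.** This is Gélinas's formal argument, also used in [XZ]. Put $m=d+k$ and $X=\Omega_T^dM$. Since $\Sigma_T^m\dashv\Omega_T^m$, every morphism $X\to\Omega_T^mN$ factors through the unit $X\to\Omega_T^m\Sigma_T^mX$. If one such morphism is split monic, so is the unit. Conversely, if the unit is split monic, then (1) holds with $N=\Sigma_T^mX$. ∎

This completes the proof of the main theorem. The remaining sections are independent of it.

## 3. The embedding criterion

As in [XZ], we use the inequalities of Guo and Igusa [GI, Theorem 1.1], which hold for every finite-dimensional algebra:
$$\operatorname{Findim}\Lambda^{\rm op}\le\operatorname{ddell}\Lambda\le\operatorname{dell}\Lambda. \tag{2}$$
We need nothing else about $\operatorname{ddell}$. The next observation is Ringel's [R, 2.3–2.5].

**Lemma 4.** *Suppose that each simple left or right $\Lambda$-module $S$ embeds in a module $V_S$ of finite projective dimension. Then the eight invariants of $\Lambda$ equal $\delta=\max\operatorname{pd}V_S$, where $S$ runs over the simple right modules.*

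*Proof.* For a simple right module $S$, the horseshoe lemma gives an exact sequence $0\to\Omega^\delta S\to Q\to\Omega^\delta(V_S/S)\to0$ with $Q$ projective. So $\Omega^\delta S$ is stably isomorphic to $\Omega^{\delta+1}(V_S/S)$. With (2), this gives
$$\operatorname{findim}\Lambda^{\rm op}\le\operatorname{Findim}\Lambda^{\rm op}\le\operatorname{ddell}\Lambda\le\operatorname{dell}\Lambda\le\delta\le\operatorname{findim}\Lambda .$$
The corresponding chain for $\Lambda^{\rm op}$ leads from $\operatorname{findim}\Lambda$ back to $\operatorname{findim}\Lambda^{\rm op}$. Hence all the terms are equal. ∎

## 4. Proof of Theorem 2

The following lemma adapts the Ext argument behind Gélinas's bound; compare [R, 2.2].

**Lemma 5.** *Let $T$ be a classical tilting $A$-module, possibly $T=A$, and let $d,k\ge1$. Let*
$$0\to T_d\to T_{d-1}\to\dots\to T_0\to M\to0$$
*be exact, with all $T_j\in\operatorname{add}T$ and with $T_d\to T_{d-1}$ not split. If $T$ has injective dimension less than $d+k$, then $k\text{-}\operatorname{dell}_TM=d$.*

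*Proof.* The images of the maps lie in $\operatorname{Fac}T$, so they represent the relative syzygies of $M$. Thus $\Omega_T^dM$ is stably zero, and the level is at most $d$.

Since $\operatorname{Ext}^1_A(T,T)=0$, the functor $\operatorname{Ext}^1_A(-,T)$ is defined on $\underline{\mathcal C}$. It is nonzero on $\Omega_T^{d-1}M$, because $T_d\to T_{d-1}$ does not split. But $\operatorname{Ext}_A^{>0}(T,T)=0$, so for every $N\in\mathcal C$ dimension shifting gives
$$\operatorname{Ext}^1_A(\Omega_T^{d-1+k}N,T)\cong\operatorname{Ext}_A^{d+k}(N,T)=0 .$$
Hence (1) fails for $d-1$. ∎

**The example of Xu and Zhang.** Put $r=d+k$. Let $H$ be the path algebra of $0\to1\to\dots\to r$ modulo all paths of length two except $0\to1\to2$. Its indecomposable projectives $P_i$ and simples $S_i$ satisfy
$$\operatorname{rad}P_0=P_1,\qquad \operatorname{rad}P_i=S_{i+1}\quad(1\le i<r),\qquad P_r=S_r .$$
So $\operatorname{gl.dim}H=r-1$. Put $U_0=S_0$, $U_1=P_0$, $U_i=P_i$ for $2\le i\le r$, and $U=\bigoplus U_i$.

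The sequence $0\to P_1\to U_1\to U_0\to0$ shows that $\operatorname{pd}U=1$. It also coresolves the only indecomposable projective missing from $U$. The space $\operatorname{Hom}(P_1,U)$ is spanned by the inclusion $P_1\to U_1$, so $\operatorname{Ext}^1(U_0,U)=0$. Thus $U$ is tilting.

Composition factors and socles show that $\operatorname{Hom}(U_j,U_i)$ is one-dimensional for $j\in\{i,i+1\}$ and zero otherwise. So the simple modules $L_i=\operatorname{top}\operatorname{Hom}(U,U_i)$ over $E=\operatorname{End}U$ satisfy $\Omega L_i=L_{i+1}$ for $i<r$, and $L_r$ is projective. In particular, $\operatorname{gl.dim}E=r$.

For $j\ge2$, a nonzero map $U_j\to U_{j-1}$ has kernel $\operatorname{rad}U_j$ and image $\operatorname{soc}U_{j-1}$. With $V=\operatorname{Coker}(U_{k+1}\to U_k)$, we obtain a resolution of length $d$:
$$0\to U_r\to\dots\to U_k\to V\to0. \tag{3}$$
By (P1), it stays exact under $\operatorname{Hom}(U,-)$. The result is the minimal projective resolution of $L_k$.

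**Adding dual numbers.** Write $W[\epsilon]=W\otimes_KK[\epsilon]$, where $\epsilon^2=0$. Let $\Gamma$ be an algebra of finite global dimension $g$. The functor $W\mapsto W[\epsilon]$, from $\Gamma$-modules to $\Gamma[\epsilon]$-modules, is exact. It preserves minimal projective resolutions and commutes with Hom and Ext. It also preserves injectives, since $K[\epsilon]$ is self-injective. This has three consequences.

- Every $W[\epsilon]$ has injective dimension at most $g$.
- On either side, the simple $\Gamma[\epsilon]$-modules are the simple $\Gamma$-modules $S$, and $S\cong S\epsilon\subseteq S[\epsilon]$. By Lemma 4, the eight invariants of $\Gamma[\epsilon]$ equal $g$.
- These simple modules have infinite projective dimension. Indeed, projective $\Gamma[\epsilon]$-modules are free over $K[\epsilon]$, and $\operatorname{pd}_{K[\epsilon]}K=\infty$.

Take $A=H[\epsilon]$, $T=U[\epsilon]$ and $M=V[\epsilon]$. Then $T$ is tilting with $\operatorname{pd}T=1$, and $B=E[\epsilon]$. The assertions about simple modules and the eight invariants follow from the list.

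We have $FM=L_k[\epsilon]=\Omega_B^k(L_0[\epsilon])$, so $k\text{-}\operatorname{dell}_BFM=0$. Sequence (3) induces an $\operatorname{add}T$-resolution of $M$ of length $d$. Its image under $F$ is a minimal projective resolution, so the leftmost map splits in neither resolution. Finally,
$$\operatorname{id}_AT\le r-1<d+k,\qquad \operatorname{id}_BB\le r<d+(k+1).$$
Lemma 5, applied to $T$ and to $B$, gives $k\text{-}\operatorname{dell}_TM=d=(k+1)\text{-}\operatorname{dell}_BFM$. ∎

## 5. Proof of Theorem 3

**The algebras.** Take the oriented cycle with vertices $\mathbb Z/n$, where $n\ge1$, and arrows $\alpha_i:i\to i+1$. Choose integers $c_i$ with $1\le c_i\le c_{i+1}+1$, a local algebra $R$, and $K$-automorphisms $\sigma_i$ of $R$. The algebra $\Lambda=\Lambda_R(c;\boldsymbol\sigma)$ is generated by the arrows and a copy of $R$ at each vertex. The relations say that $\alpha_i\rho=\sigma_i(\rho)\alpha_i$ for $\rho\in R$, and that the path of length $c_i$ starting at $i$ is zero. For $R=K$ this is $N(c)$. The further assumptions $n\ge2$, $c_i\ge2$ and $R/\operatorname{rad}R=K$ of [XZ] will not be needed.

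Without the zero relations, this is the tensor ring over $R^n$ of the twisted bimodule $\bigoplus R\alpha_i$. Hence
$$\Lambda=\bigoplus_w wR,\qquad wR=Rw\ \text{ free of rank one on each side},$$
where $w$ runs over the paths containing no zero relation. The arrows generate a nilpotent ideal with quotient $R^n$, so there is one simple module $S_i$ at each vertex.

As $c$ varies, the sets of surviving paths are exactly the finite sets that contain the trivial paths and are closed under subpaths. This description is left–right symmetric. So $\Lambda^{\rm op}$ is an algebra of the same kind, on the reversed cycle, with coefficients $R^{\rm op}$ and twists $\sigma_i^{-1}$.

**Interval modules.** Define $f:\mathbb Z\to\mathbb Z$ by $f(x)=x+c_x$, reading vertex indices modulo $n$. This function and the use of its iterates go back to Gustafson [Gu]; see also [R, Appendix A]. It is nondecreasing, with $f(x)>x$ and $f(x+n)=f(x)+n$.

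Let $w_{xy}$ be the path of length $y-x$ starting at $x$. It is nonzero in $\Lambda$ exactly when $y<f(x)$. For $x\le y\le f(x)$, put
$$[x,y)=e_x\Lambda/w_{xy}\Lambda=\bigoplus_{x\le z<y}w_{xz}R .$$
This module is zero exactly when $x=y$.

Suppose $x<y$. The last summand $w_{x,y-1}R$ is a nonzero submodule concentrated at the vertex $y-1$. Therefore
$$S_{y-1}\ \text{ embeds in }\ [x,y). \tag{4}$$
Left multiplication by $w_{xy}$ maps $w_{yz}R$ bijectively onto $w_{xz}R$ if $z<f(x)$, and kills it otherwise. Since $w_{xy}\Lambda$ lies in the radical, the minimal syzygy is
$$\Omega[x,y)=w_{xy}\Lambda\cong[y,f(x)),$$
as in [XZ, Lemma 5.1]. The successive syzygies are thus given by consecutive terms of the sequence
$$(t_0,t_1,t_2,\dots)=\bigl(x,\ y,\ f(x),\ f(y),\ f^2(x),\ f^2(y),\ \dots\bigr),$$
until two consecutive terms coincide. Hence
$$\operatorname{pd}\,[x,y)=\inf\{j: t_j=t_{j+1}\}-1. \tag{5}$$
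This number does not depend on $R$ or $\boldsymbol\sigma$.

**Lemma 6.** *For every $y\in\mathbb Z$ there is an $x$, depending only on $f$ and $y$, such that $x<y\le f(x)$ and $\operatorname{pd}\,[x,y)\le2n-2$.*

*Proof.* The sets $\mathbb Z\supseteq f(\mathbb Z)\supseteq f^2(\mathbb Z)\supseteq\cdots$ are nonempty unions of residue classes modulo $n$. So $f^m(\mathbb Z)=f^{m+1}(\mathbb Z)$ for some $m\le n-1$. Choose $z$ with
$$f^{m+1}(z)=f^m(y).$$
Then $f^m(z)<f^m(y)$, so $z<y$.

If $y\le f(z)$, take $x=z$. Then $t_{2m+1}=t_{2m+2}$.

If $f(z)<y$, take $x=y-1$. Applying $f^m$ to $f(z)\le x\le y$ gives $f^m(x)=f^m(y)$, that is, $t_{2m}=t_{2m+1}$.

In both cases (5) gives $\operatorname{pd}\,[x,y)\le2m$. ∎

**Conclusion.** For each $y=1,\dots,n$, choose $x$ as in Lemma 6. Let $\delta\le2n-2$ be the largest projective dimension of these $n$ modules $[x,y)$. By (4), every simple right $\Lambda$-module embeds in one of them. The same argument for $\Lambda^{\rm op}$ embeds every simple left module in a module of finite projective dimension. By Lemma 4, the eight invariants of $\Lambda$ equal $\delta$.

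By (5), $\delta$ does not depend on $R$ or $\boldsymbol\sigma$. Taking $R=K$ gives $\delta=\operatorname{findim}N(c)$. ∎
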